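\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\GEN}[1]{\left\langle #1 \right\rangle}

\title{Two modular group algebras with one presentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garc\'{\i}a-Lucas, Margolis and del R\'{\i}o that a finite $2$-group need not be determined by its group algebras in characteristic $2$. The two groups have presentations which differ in one exponent, and in the group algebra a change of variable removes this exponent.
\end{abstract}

\maketitle

\section{Introduction}

How much of a finite group $G$ can be recovered from its group algebra $kG$? One form of this question, recorded in Brauer's survey \cite{Bra63}, went unanswered for about sixty years:

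\begin{quote}
{\bf The Modular Isomorphism Problem}: If two finite $p$-groups have isomorphic group algebras over a field of characteristic $p$, must they be isomorphic?
\end{quote}

Garc\'{\i}a-Lucas, Margolis and del R\'{\i}o showed that the answer is no. The purpose of this note is to give a simpler proof of their result.

\begin{theorem*}[\cite{GLMdR22}]
There exist finite $2$-groups $G\not\cong H$ with $kG\cong kH$ for every field $k$ of characteristic $2$.
\end{theorem*}

In characteristic $2$ the group algebra of a finite $2$-group is a single block, whose defect group is the whole group. So, as noted in \cite{GLMdR22}, one obtains:

\begin{corollary*}
The isomorphism type of a $2$-block does not determine that of its defect groups.
\end{corollary*}

For the history of the problem and the many positive results we refer to \cite{Mar22}. We know of three proofs of the theorem. Each finds units of $kH$ satisfying the relations of $G$, shows that they generate $kH$, and compares dimensions. The original proof obtains generation from Jennings' theorem and the Burnside basis theorem for nilpotent rings. Bagi\'{n}ski and Zabielski \cite{BZ24} construct a larger family of examples inside products of a dihedral group and two cyclic groups, and also use Jennings' theory.

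The simplest of the three proofs, and the closest to ours, is that of Margolis and Sakurai \cite[Section~3]{MS25}, which covers the same larger family. They choose generators $a,b$ of $H$ with central squares and use the units $a$ and $a+b+1$, for which generation is evident. What remains is to check the relations, among them those for the group commutator of these two units, and to know that $|G|=|H|$. To separate the groups they determine the centralizers of the derived subgroups and compute their exponents.

We keep their groups and generators, but compare presentations of the two algebras. Once the relations are written without inverses, all but the power relations become conditions on the single element $xy+yx$, which does not change when $1$ or $x$ is added to $y$. Both group algebras then turn out to have the same presentation. Thus there is no commutator of units to control, no class sum or radical to consider, and no injectivity or surjectivity to prove. The groups are told apart in a cyclic and a dihedral quotient, so we never need to find their orders, their derived subgroups or any centralizer. The proof quotes no earlier result.

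The examples are not new, and the isomorphism which comes out is that of \cite{MS25}. The use of central squares goes back to \cite{GLMdR22}. The expansion of $(a+b+1)^{2^m}$ and the invariance of $ab+ba$ occur as steps in the verification in \cite{MS25}, and our two quotients are visible in the construction of \cite{BZ24}. Relation \eqref{R2} below is modelled on the classical presentation $k\GEN{X,Y}/(X^2,\,Y^2,\,(XY)^q-(YX)^q)$ of the modular group algebra of a dihedral $2$-group, see \cite{Rin75}.

\section{The groups}

Algebras are associative and unital, and $k\GEN{x,y}$ is the free $k$-algebra on $x$ and $y$.

Fix integers $n>m>\ell\ge 2$ and put $q=2^\ell$; the smallest choice is $n=4$, $m=3$, $q=4$. For $e\in\{0,1\}$ let $G_e$ be the group with generators $x,y$ and relations
\begin{gather}
x^2y=yx^2, \qquad y^2x=xy^2, \label{R1}\\
(xy)^q=(yx)^q, \label{R2}\\
x^{2^n}=1, \label{R3}\\
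y^{2^m}=x^{2^me}. \label{R4}
\end{gather}
The theorem, with $G=G_0$ and $H=G_1$, is contained in the next statement.

\begin{proposition*}
$G_0$ and $G_1$ are finite $2$-groups and $G_0\not\cong G_1$. For every field $k$ of characteristic $2$, both $kG_0$ and $kG_1$ are isomorphic to the algebra
\[
A=k\GEN{x,v \ \middle|\ w \text{ is central},\ \ w^q=0,\ \ x^{2^n}=1,\ \ v^{2^m}=0},
\]
where $w$ stands for $xv+vx$.
\end{proposition*}

\begin{proof}
We have $x^{2^n}=y^{2^n}=1$, so $\GEN{x^2,y^2}$ is a finite central $2$-subgroup of $G_e$. The quotient by it is
\[
D=\GEN{x,y \mid x^2=y^2=(xy)^{2q}=1},
\]
the dihedral group of order $4q$. Hence $G_e$ is a finite $2$-group. Let $r$ denote the rotation $xy\in D$, of order $2q\ge 8$.

\medskip
Suppose that $G_0\cong G_1$. Then $G_1$ is generated by two elements $g,h$ such that $h^{2^m}=1$ and $h^2$ is central. Write $h$ as a product of $i$ letters $x,y$. The homomorphism $G_1\to\mathbb{Z}/2^n\mathbb{Z}$ with $x,y\mapsto 1$ gives $2^mi\equiv 0 \pmod{2^n}$, so $i$ is even. Therefore the image of $h$ in $D$ is a rotation $r^j$. Its square is central and is inverted by $x$, so $r^{4j}=1$ and $j$ is even. But then the Klein four-group $D/\GEN{r^2}$ is generated by the image of $g$ alone, a contradiction.

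\medskip
The relations \eqref{R1}--\eqref{R4} also present $kG_e$ as a $k$-algebra. Indeed, elements $x,y$ of a $k$-algebra $R$ which satisfy them are units, as $x^{2^n}=y^{2^n}=1$, and so define a unique homomorphism $kG_e\to R$. Put
\[
w=xy+yx \qquad\text{and}\qquad v=y+x^e.
\]
We rewrite the relations in order, each time assuming the preceding ones.
\begin{itemize}
\item Since $xw+wx=x^2y+yx^2$ and $yw+wy=y^2x+xy^2$, the relations \eqref{R1} are equivalent to $w$ being central.
\item Then $(yx)^q=(xy+w)^q=(xy)^q+w^q$, so \eqref{R2} is equivalent to $w^q=0$.
\item Now $v^2=y^2+x^{2e}+ew$ is a sum of central elements, and $w^{2^{m-1}}=0$ because $2^{m-1}\ge q$. Hence $v^{2^m}=y^{2^m}+x^{2^me}$, so \eqref{R4} is equivalent to $v^{2^m}=0$.
\end{itemize}
Finally, $x$ and $v$ are free generators of $k\GEN{x,y}$, and $w=xv+vx$. Together with \eqref{R3}, the rewritten relations are therefore those of $A$, whatever the value of $e$.
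\end{proof}

\begin{remark*}
Although it is not needed for the theorem, we check that these are the groups in the literature. Write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$, and put $z=[y,x]$. Since $[y,x^2]=zz^x$ and $[y^2,x]=z^yz$, the relations \eqref{R1} amount to $z^x=z^y=z^{-1}$. Then $z$ commutes with $xy$, and $yx=xyz$ turns \eqref{R2} into $z^q=1$. So $G_0$ and $G_1$ are the two groups of \cite[Theorem~A]{MS25}, and the composite $kG_0\cong A\cong kG_1$ is their map $x\mapsto x$, $y\mapsto x+y+1$.

For $\ell=2$ this is the presentation of the group $G$ of \cite{GLMdR22} when $e=0$. When $e=1$, put $a=x$, $b=x^{-1}y$ and $c=[b,a]=z$. Then \eqref{R1}--\eqref{R3} become $c^a=c^{-1}$, $c^b=c$ and $c^4=a^{2^n}=1$. As $y^2=a^2b^2c$ with commuting factors, \eqref{R4} becomes $b^{2^m}=1$, and we obtain the group $H$ of \cite{GLMdR22}. Thus the proposition includes all the original examples, for every $n>m>2$.
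\end{remark*}

\end{document}
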